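\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainagain}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\gipp}{\textsf{GIPP}}
\newcommand{\rg}{\textsf{RG}}
\DeclareMathOperator{\cost}{cost}

\title{Robust Gittins via Monotone Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gittins policy minimizes the expected total completion time of preemptive stochastic jobs on one machine, provided that it is told the job size distributions exactly. Moseley, Newman, Pruhs, and Zhou proved that when the predicted distributions are only $\alpha$-close to the true ones, stretching every Gittins quantum by a factor of $\alpha$ gives an $\alpha^6$-approximation.

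We give a short proof of their theorem, for the same policy and with the same factor. It rests on one observation: under a fixed list of quanta, the delay that one job causes another is a nondecreasing function of those two job sizes alone.
\begin{itemize}
\item It follows that inflating all tail probabilities by a factor of $\beta$ inflates the cost of any list by at most $\beta^2$. This replaces the cost formula and the term-by-term estimates of the original proof, and no separate argument is needed to show that the jobs finish.
\item The only other ingredient is the classical optimality of the Gittins policy. We derive the case we need from the same delays, so the proof depends on no outside result.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A stochastic scheduler usually works from estimated distributions, while its performance is determined by the real ones. A guarantee is therefore most useful if it survives errors in the estimates. Moseley, Newman, Pruhs, and Zhou~\cite{MNPZ} obtained such a guarantee for the following problem.

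\begin{quote}
\textbf{The Scheduling Problem:} One machine must process $n$ jobs, all present at time $0$. Their sizes $P_j\sim\dis_j$ are independent and non-negative, and we call $\I=\{\dis_j\}_{j\in[n]}$ the instance. The scheduler may preempt at no cost, and it learns a job's size only when that job completes. Job $j$ completes at the first time $C_j$ by which it has received $P_j$ units of processing. The cost to be minimized is $\E[\sum_j C_j]$.
\end{quote}

When $\I$ is known, an optimal policy is the Gittins Index Priority Policy, or \gipp~\cite{Sevcik,Gittins,Weiss}. It cuts the jobs into pieces called quanta and runs the quanta in an order fixed in advance. In the model of~\cite{MNPZ}, the scheduler sees a predicted instance $\hat\I$, and the sizes are drawn from a true instance $\I^*$. We write $\textsf{A}(\I^*,\hat\I)$ for the cost of a policy $\textsf{A}$ in this situation. The prediction error is measured as follows.

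\begin{definition}[\cite{MNPZ}]\label{def:close}
Let $\alpha\ge1$. The distributions of non-negative random variables $P$ and $P'$ are \emph{$\alpha$-close} if
\[
\tfrac1\alpha\,\pr(P>\alpha x)\;\le\;\pr(P'>x)\;\le\;\alpha\,\pr(P>x/\alpha)\qquad\text{for every }x\ge0.
\]
\end{definition}

Moseley et al.\ showed that, for any $\alpha>1$, running \gipp\ on $\alpha$-close predictions can lose a factor of $\Omega(n)$. Their remedy is the Robust Gittins policy, \rg, which keeps the predicted order of the quanta and makes each one $\alpha$ times as long. Their main theorem is the following.

\begin{theorem}[\cite{MNPZ}]\label{thm:main}
Let $\alpha\ge 1$, and let $\I^*=\{\dis^*_j\}_{j\in[n]}$ and $\hat\I=\{\hat\dis_j\}_{j\in[n]}$ consist of finitely supported distributions, with $\dis^*_j$ and $\hat\dis_j$ $\alpha$-close for each $j$. Then
\[
\rg(\I^*,\hat\I)\;\le\;\alpha^6\cdot\gipp(\I^*,\I^*).
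\]
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. We keep the outline of~\cite{MNPZ}: pass from the true instance to the predicted one, use the optimality of Gittins there, and pass back. The work lies in passing between instances, and we do this without computing the cost of any policy. The total completion time is a sum of delays, each a monotone function of at most two job sizes. Exchanging the distribution of one size changes the expectation of a monotone function by at most the ratio of the tails. Each passage therefore costs one factor of $\alpha$ for each of the two jobs, and one more for the change of time unit.

Section~\ref{sec:prelim} sets up lists and delays, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:opt} proves the classical optimality statement used along the way. Readers who accept that statement can skip it.

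\subsection{Related Work}

\paragraph{The Original Proof:} The only earlier proof of Theorem~\ref{thm:main} that we know is in Section~5 of~\cite{MNPZ}. It first shows that \rg\ finishes every job. It then takes a closed form for the cost of \gipp\ from Megow and Vredeveld~\cite{MV}, a triple sum over jobs, their quanta, and the quanta lying between consecutive ones in the Gittins order. Each summand is rewritten as an integral and estimated. Finally, the proof of the closed form is invoked again, for stretched quanta, to identify the resulting sum with the cost of \rg. Lemma~\ref{lem:key} below takes the place of all these steps.

\paragraph{Tools We Borrow:} Splitting total completion time into pairwise delays is standard in nonclairvoyant scheduling; see Motwani, Phillips, and Torng~\cite{MPT}, and~\cite{CLLS} for a recent use. The closed form in~\cite{MV} is a finer decomposition of the same kind. Comparing tails through monotone functions, one coordinate at a time, is the textbook treatment of stochastic dominance~\cite{SS}, which we use with a multiplicative slack. Section~\ref{sec:opt} applies Weber's prevailing-charge argument~\cite{Weber} to pairs of jobs, and we claim no novelty for it.

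\paragraph{Gittins with Inexact Inputs:} The question behind Theorem~\ref{thm:main} was raised for the M/G/1 queue by Scully, Grosof, and Mitzenmacher~\cite{SGM}. For that queue, Ramakrishna, Harlev, and Scully~\cite{RHS} show that the Gittins policy of an empirical distribution is nearly optimal, and Gast, Gaujal, and Obrecht~\cite{GGO} analyze a variant that first shifts the samples to the right. Those results concern identically distributed jobs with Poisson arrivals, which is a different model from the one here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lists and Delays}

A \emph{quantum} is a pair $(j,q)$ consisting of a job and a length $q>0$. A \emph{list} is a finite sequence of quanta. To execute a list, take its quanta in turn, and for $(j,q)$ process job $j$ for $q$ time units, stopping early if $j$ completes. Quanta of completed jobs take no time. A job of size zero has $C_j=0$, and a job left unfinished by the list has $C_j=\infty$.

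For a list $L$ and a random size vector $P=(P_1,\dots,P_n)$, let $\cost(L,P)=\E[\sum_j C_j]\in[0,\infty]$. Let $\alpha L$ be $L$ with every length multiplied by $\alpha$. Changing the unit of time gives
\begin{equation}\label{eq:scale}
\cost(\alpha L,P)=\alpha\cdot\cost(L,P/\alpha).
\end{equation}

Now fix a list $L$ and sizes $p_1,\dots,p_n$. Lay the quanta of $L$ end to end at their full lengths, and mark the first point by which job $k$ has been allotted a total length of $p_k$. Job $k$ completes when the execution reaches this mark. The other sizes affect how long it takes to get there, but they do not move the mark. If $a_{jk}(p_k)$ denotes the length allotted to job $j$ before the mark, then by time $C_k$ job $j$ has been processed for
\begin{equation}\label{eq:delay}
d_{jk}=\min\{p_j,\;a_{jk}(p_k)\}
\end{equation}
time units. We call $d_{jk}$ the \emph{delay} of $k$ by $j$; note that $d_{kk}=p_k$. If $L$ allots job $k$ less than $p_k$ in total, there is no mark, and we instead set $d_{jk}=\infty$ for every $j$.

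The machine never idles, and increasing $p_k$ can only move the mark later or remove it. Hence
\begin{equation}\label{eq:sum}
\sum_k C_k=\sum_{j,k}d_{jk},\qquad\text{where $d_{jk}$ depends only on $p_j,p_k$ and is nondecreasing in each.}
\end{equation}

\subsection{The Gittins List}

Let $P_j$ have finite support with largest point $m_j$. For $0\le y<m_j$ and $q>0$, the \emph{rank} of the quantum $(j,q)$ after $y$ units of processing is
\[
R_j(q,y)=\frac{\pr(y<P_j\le y+q)}{\E\big[\min\{P_j,y+q\}-\min\{P_j,y\}\big]}.
\]
Dividing the numerator and the denominator by $\pr(P_j>y)$ gives the conditional form used in~\cite{MNPZ}.

\begin{algorithm}[\gipp, in the formulation of \cite{MV,MNPZ}]
For each job $j$, start at $y=0$. While $y<m_j$, choose $q$ maximizing $R_j(q,y)$ with $y+q$ a support point, create the quantum $(j,q)$ with this rank, and increase $y$ by $q$. Sort the quanta of all jobs by nonincreasing rank, keeping those of each job in order of creation and breaking other ties in any fixed way. Execute the resulting \emph{Gittins list}.
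\end{algorithm}

This is well defined. The numerator of $R_j(q,y)$ increases only when $y+q$ reaches a support point, and the denominator never decreases. So the maximum over all $q>0$ is positive and is attained at a support point. Also, the ranks of a job's successive quanta never increase: merging two consecutive quanta gives a weighted average of their ranks, and by maximality this is at most the rank of the first. The Gittins list allots $m_j$ to each job $j$, so its cost is finite.

Executing a list is one particular scheduling policy, so the next statement is a special case of the optimality of \gipp. It is proved in Section~\ref{sec:opt}.

\begin{proposition}[\cite{Sevcik,Gittins,Weiss}]\label{prop:opt}
Let $P$ have independent, non-negative, finitely supported coordinates, and let $L_P$ be its Gittins list. Then $\cost(L_P,P)\le\cost(L,P)$ for every list $L$.
\end{proposition}

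\section{Monotone Delays Make Stretched Gittins Robust}\label{sec:main}

In this section we prove the main theorem, repeated below.

\begin{mainagain}
Let $\alpha\ge 1$, and let $\I^*=\{\dis^*_j\}_{j\in[n]}$ and $\hat\I=\{\hat\dis_j\}_{j\in[n]}$ consist of finitely supported distributions, with $\dis^*_j$ and $\hat\dis_j$ $\alpha$-close for each $j$. Then $\rg(\I^*,\hat\I)\le\alpha^6\cdot\gipp(\I^*,\I^*)$.
\end{mainagain}

\subsection{The Policy as a List}

Let $P^*$ and $\hat P$ be size vectors drawn from $\I^*$ and $\hat\I$, and let $L^*$ and $\hat L$ be their Gittins lists.

\begin{algorithm}[\rg~\cite{MNPZ}]
Given $\hat\I$ and $\alpha$, execute the list $\alpha\hat L$.
\end{algorithm}

Thus $\rg(\I^*,\hat\I)=\cost(\alpha\hat L,P^*)$ and $\gipp(\I^*,\I^*)=\cost(L^*,P^*)$.

\subsection{Analysis: Proof of Theorem~\ref{thm:main}}

The analysis needs one lemma, which holds for every list and makes no reference to ranks.

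\begin{lemma}\label{lem:key}
Let $\beta\ge1$, and let $X$ and $Y$ each be a vector of $n$ independent non-negative sizes. Suppose that $\pr(X_j>x)\le\beta\,\pr(Y_j>x)$ for all $j$ and all $x\ge0$. Then $\cost(L,X)\le\beta^2\cost(L,Y)$ for every list $L$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two inequalities of Definition~\ref{def:close}, the second taken at $\alpha x$, say that for all $j$ and $x\ge0$,
\[
\pr(P_j^*/\alpha>x)\le\alpha\,\pr(\hat P_j>x)
\qquad\text{and}\qquad
\pr(\hat P_j/\alpha>x)\le\alpha\,\pr(P_j^*>x).
\]
So Lemma~\ref{lem:key} applies with $\beta=\alpha$ to the pairs $(P^*/\alpha,\hat P)$ and $(\hat P/\alpha,P^*)$. Using~\eqref{eq:scale} for the equalities,
\begin{align*}
\cost(\alpha\hat L,P^*)=\alpha\cost(\hat L,P^*/\alpha)
&\le\alpha^3\cost(\hat L,\hat P) &&\text{(Lemma~\ref{lem:key})}\\
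&\le\alpha^3\cost(\alpha L^*,\hat P) &&\text{(Proposition~\ref{prop:opt})}\\
&=\alpha^4\cost(L^*,\hat P/\alpha)\le\alpha^6\cost(L^*,P^*) &&\text{(Lemma~\ref{lem:key}).}
\end{align*}
The last quantity is finite, so in particular \rg\ completes every job.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $f\colon[0,\infty)\to[0,\infty]$ be nondecreasing. Each set $\{s:f(s)>t\}$ is empty, all of $[0,\infty)$, a ray $(x,\infty)$, or a decreasing intersection of such rays. In every case the hypothesis and $\beta\ge1$ give $\pr(f(X_j)>t)\le\beta\,\pr(f(Y_j)>t)$. Integrating over $t\ge0$,
\begin{equation}\label{eq:mono}
\E f(X_j)\le\beta\,\E f(Y_j).
\end{equation}
We may take $X$ and $Y$ independent of each other. For $j\ne k$, apply~\eqref{eq:mono} to each argument of $d_{jk}$ in turn, conditioning on the other argument:
\[
\E\, d_{jk}(X_j,X_k)\;\le\;\beta\,\E\, d_{jk}(Y_j,X_k)\;\le\;\beta^2\,\E\, d_{jk}(Y_j,Y_k).
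\]
For $j=k$ there is only one argument, and one application gives the factor $\beta\le\beta^2$. Summing over $j$ and $k$ as in~\eqref{eq:sum} proves the lemma.
\end{proof}

\subsection{Separating the Two Kinds of Error}

Definition~\ref{def:close} uses one parameter for both errors in sizes and errors in probabilities. The proof handles the first through~\eqref{eq:scale} and the second through Lemma~\ref{lem:key}, so it gives the following refinement directly.

\begin{corollary}\label{cor:sep}
Let $\I^*$ and $\hat\I$ be finitely supported, and let $h,h'>0$ and $v,v'\ge1$. Suppose that $\pr(P^*_j>hx)\le v\,\pr(\hat P_j>x)$ and $\pr(\hat P_j>h'x)\le v'\,\pr(P^*_j>x)$ for all $j$ and $x\ge0$. Then
\[
\cost(h\hat L,P^*)\le hh'(vv')^2\cdot\gipp(\I^*,\I^*).
\]
\end{corollary}

\begin{proof}
As above, $\cost(h\hat L,P^*)\le hv^2\cost(\hat L,\hat P)\le hv^2\cost(h'L^*,\hat P)\le hh'(vv')^2\cost(L^*,P^*)$.
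\end{proof}

Of the four parameters, the scheduler needs to know only $h$. In particular, if the true and predicted tail probabilities agree at every point to within a factor of $v$, then unmodified \gipp\ is a $v^4$-approximation.

\section{No List is Cheaper than the Gittins List}\label{sec:opt}

For completeness we prove Proposition~\ref{prop:opt}. Following Weber~\cite{Weber}, we charge each job, when it completes, the reciprocal of the rank of its final quantum.

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let the Gittins quanta of job $j$ cut $[0,m_j]$ at $0=y_0<\dots<y_r=m_j$, and let $\rho_1,\dots,\rho_r$ be their ranks. Define the charge $G_j=1/\rho_i$ if $y_{i-1}<P_j\le y_i$, and $G_j=0$ if $P_j=0$. For $y_{i-1}\le x\le y_i$, the maximality of $\rho_i$ says that
\[
\E\big[\min\{P_j,x\}-\min\{P_j,y_{i-1}\}\big]\ge\E\big[G_j\one_{\{y_{i-1}<P_j\le x\}}\big],
\]
with equality at $x=y_i$. Adding the equalities for the earlier quanta gives
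\begin{equation}\label{eq:charge}
\E\min\{P_j,x\}\ge\E\big[G_j\one_{\{P_j\le x\}}\big],\qquad\text{with equality if }x\in\{y_0,\dots,y_r\}.
\end{equation}
This holds for all $x\ge0$, since neither side changes beyond $m_j$.

Let $L$ be a list of finite cost, and let $j\ne k$. The quantity $a_{jk}(P_k)$ in~\eqref{eq:delay} is independent of $P_j$, and $P_j\le a_{jk}(P_k)$ holds exactly when $C_j\le C_k$. So we may condition on $P_k$ and apply~\eqref{eq:charge} at $x=a_{jk}(P_k)$. Doing the same with $j$ and $k$ exchanged, we get
\[
\E[d_{jk}+d_{kj}]\;\ge\;\E\big[G_j\one_{\{C_j\le C_k\}}+G_k\one_{\{C_k\le C_j\}}\big]\;\ge\;\E\min\{G_j,G_k\}.
\]
The right-hand side does not depend on $L$, and for the Gittins list both inequalities are equalities. The first is tight because $a_{jk}(P_k)$ is then one of $y_0,\dots,y_r$, and likewise with $j$ and $k$ exchanged. The second is tight because jobs then complete in nondecreasing order of charge, and $C_j=C_k$ only if both sizes, and hence both charges, are zero. Finally, $d_{kk}=P_k$ under every list of finite cost, so summing as in~\eqref{eq:sum} completes the proof.
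\end{proof}

\section{Conclusion}

Robust Gittins is robust because it executes a fixed list, and the cost of a fixed list is a sum of monotone functions of at most two sizes each. The Gittins index enters the argument only through the fact that it produces a cheapest list. Two questions remain.
\begin{itemize}
\item Is the exponent $6$ the best possible for \rg? Lemma~\ref{lem:key} itself cannot be improved. Take one unit quantum per job, let $X_j=1$, and let $Y_j$ be Bernoulli with mean $1/\beta$. The two costs are $n+\binom n2$ and $n/\beta+\binom n2/\beta^2$, and their ratio tends to $\beta^2$. This does not show that both uses of the lemma can be tight on the same instance.
\item Can the scheduler do without knowing $\alpha$, as asked in~\cite{MNPZ}? By Corollary~\ref{cor:sep}, what remains is to remove the need to know the size error $h$.
\end{itemize}

\end{document}
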